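\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\A{{\mathcal A}}
\newcommand\E{{\mathcal E}}
\newcommand\K{{\mathcal K}}
\newcommand\N{{\mathcal N}}
\newcommand\OO{{\mathcal O}}
\newcommand\RR{{\mathcal R}}
\newcommand\W{{\mathcal W}}
\newcommand\p{\partial}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\dv{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Finite generation of relative differential invariants]
{An elementary proof of finite generation\\ for relative differential invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
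Kruglikov and Schneider derived from the global Lie--Tresse theorem that the polynomial
relative differential invariants of a transitive algebraic pseudogroup are finitely generated
after localization. We give a short direct proof, which uses neither that theorem, nor geometric
quotients, nor Spencer cohomology. Over one Zariski open set, suitable Tresse derivatives of
finitely many invariants are part of a polynomial coordinate system on the equation, and it
remains to compare coefficients. The proof also determines the exact range of the result: it
holds if and only if the line bundles carrying relative invariants form a finitely generated
group. This is automatic on jet spaces and on equations with rational fibers. It fails for a
cubic Monge equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

An invariant condition is often expressed by the vanishing of a function that is not itself
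invariant. Straight lines in the projective plane are given by $y''=0$, although a projective
transformation multiplies $y''$ by a nontrivial factor. Such functions are called relative
differential invariants, and their study goes back to Halphen \cite{H} and Tresse \cite{T}.

For absolute invariants the basic finiteness principle is due to Lie and Tresse: finitely many
invariants and invariant derivations produce all the others. Local versions were proved by
Kumpera \cite{Ku}, Kruglikov--Lychagin \cite{KL1} and Olver--Pohjanpelto \cite{OP}. The global
version for algebraic actions is \cite{KL2}; see \cite{K} for a recent application.

The corresponding statement for polynomial relative invariants is the main result of Kruglikov
and Schneider \cite[Theorem~4]{KS}. Its proof rests on Rosenlicht's quotient theorem and on both
parts of the global Lie--Tresse theorem, namely stabilization of singularities and finite
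generation. These two parts depend in turn on the stabilization of a Spencer-type cohomology.
The aim of this paper is to obtain the result directly, by textbook commutative algebra.

\subsection{Algebraic actions and relative invariants}\label{S1.1}

Let $G$ be a Lie pseudogroup on a complex manifold $M$. Let $\E=\{\E^k\subset J^k(M,n)\}$ be a
$G$-invariant differential equation on $n$-dimensional submanifolds. The full jet space and the
jets of sections of a bundle are special cases. Fix $a\in M$. Write $X_k$ for the fiber of $\E^k$
over $a$, and $H_k$ for the group of $k$-jets at $a$ of those elements of $G$ that fix $a$.
Throughout the paper we make the assumptions of the global Lie--Tresse theorem:
\begin{itemize}
\item[(A1)] $G$ is transitive on $M=\E^0$ and algebraic: each $H_k$ is an algebraic subgroup of
the group of all invertible $k$-jets fixing $a$.
\item[(A2)] $\E$ is algebraic, irreducible and formally integrable. Thus each $X_k$ is a smooth
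irreducible locally closed subvariety of $J^k_a$, and the projections are onto. Moreover, there is
$l\ge1$ such that for $k>l$ the equation $\E^k$ is the prolongation of $\E^{k-1}$ and an affine
bundle over it.
\end{itemize}
Functions and line bundles on $\E^k$ are analytic along $M$ and algebraic along the fibers. They
are identified with their pullbacks to higher jets.

\begin{definition}
A \emph{rational relative invariant} is an invariant rational section of a $G$-equivariant line
bundle over some $\E^k$. It is \emph{polynomial} if it has no poles. Its \emph{weight} is the
isomorphism class of the equivariant bundle.
\end{definition}

The weights of nonzero invariants form a group $\W$, written additively. The rational invariants
of weight zero form the field $\A$ of \emph{absolute} invariants. The polynomial relative
invariants span a graded algebra\footnote{As in \cite{KS}, representatives of the weights and the
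identifications needed to multiply sections are fixed once and for all. The choice plays no role
below. If $G$ is generated by a Lie algebra $\mathfrak g$ of vector fields, then $G$ and
$\mathfrak g$ have the same invariant functions and divisors, so the infinitesimal version is
included.}
\[
\RR=\bigoplus_{w\in\W}\RR_w .
\]
For a subgroup $W\subset\W$ we put $\RR_W=\bigoplus_{w\in W}\RR_w$. Pullback to an affine bundle
over a smooth variety does not change the Picard group. Hence restricting a bundle to the fiber
and forgetting the action defines a homomorphism
\[
\W\to\Pic(X_l),\qquad w\mapsto\bar w .
\]

\begin{definition}\label{D2}
A \emph{polynomial relative invariant derivation} of weight $m\in W$ is a derivation $\nabla$ of
$\RR_W$ with $\nabla\RR_w\subset\RR_{w+m}$, which on each $\RR_w$ is locally a first order operator
in total derivatives with polynomial (that is, regular) coefficients. The charts in which this
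holds must cover $\E$ up to a subset of codimension at least two.
\end{definition}

These are elements of the module $\operatorname{Der}(\RR)$ of \cite[\S3.4]{KS} when $W=\W$. The
exceptional subset will be empty whenever there are $n$ absolute invariants with independent
horizontal differentials. In general it cannot be avoided; see Example \ref{Ex2}.

\subsection{Finite generation after localization}\label{S1.2}

For $J=(j_1,\dots,j_t)$, possibly empty, write $\nabla_J=\nabla_{j_1}\cdots\nabla_{j_t}$.

\begin{theorem}\label{Th1}
Let $\Lambda\subset\Pic(X_l)$ be a finitely generated subgroup. There exist nonzero polynomial
relative invariants $R_1,\dots,R_q$, with weights generating a group $W$, and polynomial relative
invariant derivations $\nabla_1,\dots,\nabla_s$ of $\RR_W$, $s\le n$, with the following property.
Every $R\in\RR_w$ with $\bar w\in\Lambda$ has the form
\[
R=\frac{P(\nabla_JR_i)}{(R_1\cdots R_q)^N},
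\]
where $N\ge0$ and $P$ is a polynomial over $\C$ in finitely many of the invariants $\nabla_JR_i$.
\end{theorem}

\begin{cor}\label{C1}
The following are equivalent:
\begin{itemize}
\item[(i)] the image of $\W$ in $\Pic(X_l)$ is finitely generated;
\item[(ii)] $\W$ is finitely generated;
\item[(iii)] the whole algebra $\RR$ is generated by finitely many polynomial relative invariants
and polynomial relative invariant derivations, after localization at finitely many of these
invariants.
\end{itemize}
They hold whenever $X_l$ is a rational variety, in particular on all jet spaces.
\end{cor}

Statement (iii) is \cite[Theorem~4]{KS}. It is asserted there under (A1) and (A2) alone, but in
that generality it is false: Example \ref{Ex1} satisfies (A1), (A2) and violates (i). Since (iii)
implies (i), the corollary proves the statement in every case in which it is true.
Theorem \ref{Th1} itself needs no further assumption on $G$ or $\E$. For instance, with
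$\Lambda=0$ it expresses all relative invariants that are polynomial functions, on any equation;
the $R_i$ may then be sections of nontrivial bundles.

The core of the proof concerns absolute invariants. Let $\p_1,\dots,\p_s$ be the Tresse
derivations of $\A$, which are constructed in \S\ref{S2.3}.

\begin{theorem}\label{Th2}
Let $U$ be a nonempty Zariski open subset of some $X_k$. There exist $I_0,\dots,I_r\in\A$ such
that every absolute invariant, of any order, which is regular over $U$ is a polynomial over $\C$
in the $I_i$ and their iterated Tresse derivatives.
\end{theorem}

\subsection{The method and its sources}\label{S1.3}

We construct a single open set over which, in every sufficiently high order, the new jet variables
can be replaced by coordinates $(z,y)$, where the $z$ are Tresse derivatives of finitely many fixed
invariants. An invariant cannot depend on $y$, and its coefficients with respect to $z$ are
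invariants of lower order. This induction takes the place of all information about orbits.

The ingredients are known. Tresse derivatives come from \cite{T}. The Noetherian property of the
symbols of invariants is used in \cite{KL1,KL2}, and Gr\"obner bases of symbol modules are used in
\cite{OP} for free actions. Our choice of coordinates is the Riquier--Janet division into principal
and parametric derivatives \cite{J}. It amounts to the Gr\"obner basis proof of generic freeness,
a property on which Malgrange's generic involutivity theorem also relies \cite{M}. The last step
of the proof of Theorem \ref{Th2} is a form of the fact that a subalgebra of an affine domain has a
finitely generated localization \cite[\S2.2]{DK}. Lemma \ref{L1} adapts a standard argument for
equivariant Picard and class groups \cite{KKV,Ha}. Dividing a relative invariant by a monomial of
the same weight, and extending derivations by formula \eqref{local}, are both taken from \cite{KS}.

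No result of \cite{KS} or \cite{KL2} is used. Apart from basic facts on varieties and linear
algebraic groups, Hilbert's basis theorem and Dickson's lemma, we quote two statements.
\begin{itemize}
\item \emph{Generic freeness} \cite[Theorem 14.4]{E}. If $A$ is a Noetherian domain and $B$ is a
finitely generated $A$-algebra, then $B[\theta^{-1}]$ is a free $A[\theta^{-1}]$-module for some
nonzero $\theta\in A$.
\item \emph{Rosenlicht's lemma on units} \cite[\S1]{KKV}. For irreducible varieties $Y,Y'$ the
group $\OO(Y)^\times/\C^\times$ is finitely generated, and each unit on $Y\times Y'$ is the product
of a unit on $Y$ and a unit on $Y'$.
\end{itemize}

\subsection*{Structure of the paper}

Section \ref{S2} recalls symbols and Tresse derivations. Theorem \ref{Th2} is proved in
Section \ref{S3}, and Theorem \ref{Th1} with its corollary in Section \ref{S4}. The two examples
of Section \ref{S5} show that the formulation is sharp; the proofs do not depend on them.

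\section{Symbols and Tresse derivations}\label{S2}

The following notation will be used:
\begin{align*}
&\K_k=\C(X_k),\quad \K=\textstyle\bigcup_k\K_k &&\text{rational functions on the fiber,}\\
&\A_k=\A\cap\K_k &&\text{absolute invariants of order at most $k$,}\\
&\tau,\ \nu &&\text{tautological and normal bundles over $J^1(M,n)$,}\\
&g_k\subset S^k\tau^*\otimes\nu &&\text{the symbol of $\E$, a vector bundle over $X_l$ for $k>l$.}
\end{align*}

\subsection{Restriction to one fiber}\label{S2.1}

By transitivity, near any point of $M$ there is a holomorphic family $b\mapsto\gamma_b$ of $k$-jets
of elements of $G$ taking $b$ to $a$. The jet $\gamma_b$ maps $\E^k_b$ isomorphically onto $X_k$, by
rational formulas whose coefficients are holomorphic in $b$. Two choices of $\gamma_b$ differ by an
element of $H_k$. Hence an $H_k$-invariant rational function or divisor on $X_k$ extends uniquely to
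a $G$-invariant one on $\E^k$. In particular $\A_k=\K_k^{H_k}$, and poles of invariant objects can
be detected on $X_k$.

The divisor of a nonzero relative invariant is invariant. Conversely, every invariant divisor
belongs to a relative invariant, namely the canonical section of its line bundle. Two invariants
with the same divisor have the same weight, because their ratio is an invariant trivialization.
Since $X_k$ is smooth, an invariant is polynomial exactly when its divisor is effective.
Multiplying by an invariant that defines the polar divisor, we see that \emph{every rational
relative invariant, and so every element of $\A$, is a ratio of two polynomial relative
invariants}.

\subsection{The symbol module}\label{S2.2}

For $k>l$ the affine bundle $X_k\to X_{k-1}$ is modeled on $g_k$, and $g_{k+1}$ is the prolongation
of $g_k$. The dual of the inclusion $g_{k+1}\subset\tau^*\otimes g_k$ is a surjection
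\begin{equation}\label{onto}
\tau\otimes g_k^*\to g_{k+1}^*,\qquad \xi\otimes e\mapsto\xi\cdot e .
\end{equation}
Let $\N_k$ be the $\K$-space of rational sections of $g_k^*$. For any rational frame
$\xi_1,\dots,\xi_n$ of $\tau$, the maps \eqref{onto} make $\N=\bigoplus_{k>l}\N_k$ a finitely
generated graded module over the polynomial ring $\K[\xi_1,\dots,\xi_n]$.

The \emph{symbol} $\sigma_k(f)\in\N_k$ of $f\in\K_k$ is the differential of $f$ along the fibers of
$X_k\to X_{k-1}$. The horizontal differential $\hat df=\sum D_i(f)\,dx^i$ of $f\in\A_k$ is an
invariant rational section of $\tau^*$ over $X_{k+1}$, regular over the points where $f$ is regular.
For a section $\xi$ of $\tau$ we put $\xi(f)=\hat df(\xi)$. In jet coordinates
\[
D_i(f)=\sum_{j,\,|\alpha|=k}u^j_{\alpha+1_i}\frac{\p f}{\p u^j_\alpha}
+(\text{terms of order}\le k).
\]
Therefore, if $\xi$ is defined over $X_k$, then $\xi(f)$ is affine on the fibers of
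$X_{k+1}\to X_k$, and
\begin{equation}\label{symb}
\sigma_{k+1}(\xi(f))=\xi\cdot\sigma_k(f).
\end{equation}

\subsection{Tresse derivations}\label{S2.3}

Choose $f_1,\dots,f_s\in\A$ with $\hat df_1,\dots,\hat df_s$ linearly independent over $\K$ and with
$s$ maximal; so $0\le s\le n$. For every $f\in\A$ there is a unique expansion
\[
\hat df=\sum_{j=1}^s(\p_jf)\,\hat df_j,\qquad \p_jf\in\K .
\]
All the forms here are invariant, so uniqueness gives $\p_jf\in\A$. Thus the $\p_j$ are derivations
of $\A$. We put $\p_j=0$ for $s<j\le n$.

Fix $k_0>l$ such that the $\hat df_i$ are defined over $X_{k_0}$. Fix also a rational frame
$\xi_1,\dots,\xi_n$ of $\tau$ over $X_{k_0}$ with $\xi_j(f_i)=\delta_{ij}$ for $i\le s$, $j\le n$.
The frame need not be invariant. Nevertheless $\p_jf=\xi_j(f)$ for all $f\in\A$ and all $j\le n$.

\section{Polynomial coordinates and absolute invariants}\label{S3}

For $\alpha\in\Z_{\ge0}^n$ write $\xi^\alpha=\xi_1^{\alpha_1}\cdots\xi_n^{\alpha_n}$ and
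$\p^\alpha=\p_1^{\alpha_1}\cdots\p_n^{\alpha_n}$.

\begin{proof}[Proof of Theorem \ref{Th2}]
\emph{Step 1: The generators.}
For $k\ge k_0$ let $\Sigma_k\subset\N_k$ be the $\K$-span of $\sigma_k(\A_k)$. Since
$\xi_j(\A_k)\subset\A_{k+1}$, formula \eqref{symb} shows that $\bigoplus_k\Sigma_k$ is a graded
submodule of $\N$. By Hilbert's basis theorem it is generated in degrees at most $\ell$, for some
$\ell\ge k_0$. We take $\ell$ not smaller than the order of $U$.

The field $\A_\ell$ lies between $\C$ and $\K_\ell$, so it is finitely generated, say
$\A_\ell=\C(I_1,\dots,I_r)$ with $I_i\neq0$. By the chain rule the symbols $e_i=\sigma_\ell(I_i)$
span $\Sigma_\ell$. Hence for $k\ge\ell$
\begin{equation}\label{span}
\Sigma_k=\operatorname{span}_\K\{\xi^\alpha\cdot e_i:\ i\le r,\ |\alpha|=k-\ell\}.
\end{equation}

\smallskip
\emph{Step 2: One open set for all orders.}
Choose a nonempty affine open set $V\subset X_\ell$, lying over $U$, on which the $I_i$ are regular
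and $\xi_1,\dots,\xi_n$ is a regular frame. Add regular sections $e_{r+1},\dots,e_t$ that generate
$g_\ell^*$ over $V$. By \eqref{onto}, the sections $\xi^\alpha\cdot e_i$ with $i\le t$ and
$|\alpha|=k-\ell$ generate $g_k^*$ over $V$.

In each degree, order these sections lexicographically by $(i,\alpha)$, comparing $i$ first. Call
$\xi^\alpha\cdot e_i$ \emph{principal} if it is a $\K_\ell$-linear combination of its predecessors,
and \emph{parametric} otherwise. Multiplying such a relation by $\xi^\beta$ gives a relation of the
same kind for $\xi^{\alpha+\beta}\cdot e_i$, with the same coefficients. By Dickson's lemma, a
relation for every principal section arises in this way from finitely many relations. Shrink $V$,
keeping it affine, so that their coefficients become regular.

Now every principal section is an $\OO(V)$-linear combination of its parametric predecessors, by
induction along the order. The parametric sections are linearly independent over $\K_\ell$ by
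definition. Thus for every $k\ge\ell$ \emph{the parametric sections form a frame of $g_k^*$ over
$V$}. By \eqref{span}, and because $i$ is compared first, \emph{those with $i\le r$ form a basis of
$\Sigma_k$}.

\smallskip
\emph{Step 3: Descent in the order.}
Let $V_k\subset X_k$ be the preimage of $V$. For $k>\ell$ let $z=(z_1,z_2,\dots)$ list the
invariants $\p^\alpha I_i$ for which $i\le r$, $|\alpha|=k-\ell$ and $\xi^\alpha\cdot e_i$ is
parametric. By \S\ref{S2.2} they are regular on $V_k$ and affine on the fibers over $V_{k-1}$, with
symbols $\xi^\alpha\cdot e_i$.

An affine bundle over an affine variety has a section. So, inductively, all $V_k$ are affine, and
the remaining parametric sections are the symbols of regular fiberwise affine functions
$y=(y_1,y_2,\dots)$ on $V_k$. The symbols of $z$ and $y$ form a frame, whence
\[
\OO(V_k)=\OO(V_{k-1})[z,y]\qquad\text{is a polynomial ring.}
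\]

Let $f\in\A\cap\OO(V_k)$. Its symbol
\[
\sigma_k(f)=\sum_i\frac{\p f}{\p z_i}\,\sigma_k(z_i)+\sum_j\frac{\p f}{\p y_j}\,\sigma_k(y_j)
\]
lies in $\Sigma_k$, which is spanned by the $\sigma_k(z_i)$. Hence $\p f/\p y_j=0$ for all $j$, and
$f=\sum c_\beta z^\beta$ with $c_\beta\in\OO(V_{k-1})$. Any $h\in H_k$ fixes $f$ and $z$ and
preserves $\K_{k-1}$, so
\[
\sum_\beta(h^*c_\beta-c_\beta)\,z^\beta=0 .
\]
The $z_i$ are algebraically independent over $\K_{k-1}$. Therefore all $c_\beta$ are invariant, and
\begin{equation}\label{descent}
\A\cap\OO(V_k)=\bigl(\A\cap\OO(V_{k-1})\bigr)[z].
\end{equation}
By induction on $k$, every invariant regular over $V$ is a polynomial in the $\p^\alpha I_i$ with
coefficients in $\A_\ell\cap\OO(V)$.

\smallskip
\emph{Step 4: The coefficients.}
Put $A=\C[I_1,\dots,I_r]\subset\OO(V)$. By generic freeness, $\OO(V)[\theta^{-1}]$ has a basis over
$A[\theta^{-1}]$ for some nonzero $\theta\in A$; let $v$ be an element of this basis. Take
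$f\in\A_\ell\cap\OO(V)$ and write $f=P/P'$ with $P,P'\in A$. Let $c\in A[\theta^{-1}]$ be the
$v$-coordinate of $fv$. Comparing $v$-coordinates in $P'(fv)=Pv$ gives $P'c=P$, that is, $f=c$.
So $\A_\ell\cap\OO(V)\subset A[\theta^{-1}]$, and the theorem holds with $I_0=1/\theta$.
\end{proof}

\begin{remark}
Step 3 applies equally to every smaller affine open subset of $V$. So an invariant that is rational
in the jets of order at most $\ell$ and polynomial in the higher ones is a polynomial in the
$\p^\alpha I_i$ over $\C(I_1,\dots,I_r)$. This is the generation statement of the global
Lie--Tresse theorem, which we thus obtain on the way.
\end{remark}

\section{Weights and localization}\label{S4}

\subsection{The group of weights}

\begin{lemma}\label{L1}
The kernel of $\W\to\Pic(X_l)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\K^\times$ be the group of functions with invariant divisor. By \S\ref{S2.1} the
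kernel is a quotient of $\Gamma/\A^\times$, so it suffices to show that this group is finitely
generated.

The kernel of the surjection $H_k\to H_1$ is unipotent. Hence $H_k$ and $H_1$ have the same finite
group of components $\pi_0$, and the same finitely generated group of characters. The finitely
generated group $E=\OO(X_k)^\times/\C^\times$ does not depend on $k\ge l$, since a unit on an affine
space is constant.

For $f\in\Gamma\cap\K_k$ the function $c_f(h,x)=f(hx)/f(x)$ has no zeros or poles on the smooth
variety $H_k\times X_k$, so it is a unit. By the lemma on units, the class of $c_f(h,\cdot)$ in $E$
depends only on the component of $h$. This defines a homomorphism from $\Gamma$ to the finitely
generated group $E^{\pi_0}$. For $f$ in its kernel, $c_f$ does not depend on $x$ and is a character
of $H_k$. That character is trivial exactly when $f\in\A^\times$. So $\Gamma/\A^\times$ is an
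extension of a subgroup of $E^{\pi_0}$ by a subgroup of the character group of $H_1$.
\end{proof}

\subsection{A denominator for the derivations}

\begin{lemma}\label{L2}
There are a nonzero polynomial relative invariant $R_*$ and a closed set $Y\subset X_{k_0}$ of
codimension at least two with the following property. Near each point outside $Y$, each $\p_j$ is
induced by a rational section $\xi$ of $\tau$ such that $R_*\xi$ is regular. If $s=n$, one can take
$Y=\emptyset$.
\end{lemma}

\begin{proof}
Let $j\le s$. Any solution $\xi$ of the linear system $\xi(f_i)=\delta_{ij}$, $i\le s$, induces
$\p_j$. Let $Z\subset X_{k_0}$ be the complement of the open set on which the $\hat df_i$ are regular
and independent. Near a point outside $Z$ the system has a regular solution.

The set $Z$ is invariant, hence so is the sum $D$ of its components of codimension one. Take $R_*$
with $\dv R_*=ND$, where $N$ bounds the pole orders of $\xi_1,\dots,\xi_s$ along $D$. Then
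$R_*\xi_j$ is regular at the general point of each component of $D$. The points of $Z$ not yet
covered lie in a closed set $Y$ of codimension at least two. If $s=n$, the solution $\xi_j$ is
unique, so $R_*\xi_j$ has no polar divisor and is regular everywhere.
\end{proof}

\subsection{Finite generation}

\begin{proof}[Proof of Theorem \ref{Th1}]
\emph{Step 1: The invariants.}
By Lemma \ref{L1} the group $W_0=\{w\in\W:\bar w\in\Lambda\}$ is finitely generated. By
\S\ref{S2.1} there are nonzero polynomial relative invariants $R_1,\dots,R_p$ whose weights generate
a group containing $W_0$. Apply Theorem \ref{Th2} to $U=\{R_1\cdots R_p\ne0\}$, and write each of
$I_0,\dots,I_r$ as a ratio of polynomial relative invariants. Add these numerators and denominators
to the list, together with $R_*$. Denote the resulting list by $R_1,\dots,R_q$. Let $W$ be the group
generated by its weights, and put $Q=R_1\cdots R_q$.

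\smallskip
\emph{Step 2: The derivations.}
Fix a maximal subfamily of the $R_i$ whose weights are independent over $\Z$. For $w\in W$ there are
$N\ge1$ and a Laurent monomial $S$ in this subfamily with $\wt S=Nw$. For a nonzero rational
invariant $R$ of weight $w$, the ratio $I=R^N/S$ belongs to $\A$, and we set
\[
\p_jR=\frac{\p_jI}{NI}\,R .
\]
This is a rational invariant of weight $w$. It does not depend on the choice, because any other pair
$(N',S')$ satisfies $S^{N'}=S'^N$. The operation extends $\p_j$ from $\A$ and satisfies the Leibniz
rule.

In a chart trivializing the bundles involved, $I=R^N/(\mu S)$ with a unit $\mu$ that does not depend
on $R$. If $\xi$ induces $\p_j$, then in this chart
\begin{equation}\label{local}
\p_jR=\xi(R)-\frac{\xi(\mu S)}{N\mu S}\,R .
\end{equation}
So $\p_j$ is linear in $R$, and it is a derivation of the algebra of rational invariants with
weights in $W$.

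Put $\nabla_j=Q^2\p_j$ for $j\le s$. Outside $Y$ choose $\xi$ as in Lemma \ref{L2}. Then $Q\xi$ is
regular. So is $Q\,\hat d(\mu S)/(\mu S)$, because $S$ is a monomial in factors of $Q$. By
\eqref{local} the coefficients of $\nabla_j$ are regular outside $Y$. The preimage of $Y$ in each
$X_k$ has codimension at least two. Hence for polynomial $R$ the invariant $\nabla_jR$ has no polar
divisor, and is polynomial. Thus $\nabla_j$ is a polynomial relative invariant derivation of
$\RR_W$, of weight $2\wt Q$.

\smallskip
\emph{Step 3: Generation.}
The algebra $B=\C[\nabla_JR_i][Q^{-1}]$ is stable under each $\nabla_j$, and therefore under
$\p_j=Q^{-2}\nabla_j$. It contains all $R_i^{\pm1}$. So it contains $I_0,\dots,I_r$ and their
iterated Tresse derivatives, and hence every absolute invariant regular over $U$.

Let $R\in\RR_w$ with $w\in W_0$. Choose a Laurent monomial $S$ in $R_1,\dots,R_p$ of weight $w$.
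Then $R/S$ is an absolute invariant regular over $U$, and $R=(R/S)\,S\in B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If (i) holds, take for $\Lambda$ the image of $\W$. Then $W=\W$, and Theorem \ref{Th1} gives (iii).
If (iii) holds, the weights of the generators and of the derivations generate $\W$, which gives
(ii). Clearly (ii) implies (i).

If $X_l$ is rational, it has an open subset isomorphic to an open subset of an affine space. Then
$\Pic(X_l)$ is generated by the finitely many prime divisors in the complement, so (i) holds.
\end{proof}

\begin{remark}
One may also admit poles in the jets of a fixed order $t$, compare \cite[\S3.3]{KS}. Such an
invariant is a polynomial invariant divided by a polynomial invariant of order $t$, so
Corollary \ref{C1} applies to its numerator and denominator. If $X_t$ has finitely many invariant
prime divisors, it suffices to include the corresponding invariants among the $R_i$. Otherwise no
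finite localization of $\RR$ contains all such invariants.
\end{remark}

\section{Examples}\label{S5}

\subsection{An equation with uncountably many weights}

\begin{example}\label{Ex1}
Let $G$ be the group of translations of $M=\C^3$, acting on the curves that satisfy the Monge
equation
\[
dx^3+dy^3+dz^3=0 .
\]
Here $\E^1=M\times C$, where $C\subset\mathbb P^2$ is a smooth cubic. Locally, after a permutation
of the coordinates, the equation reads $z'=\phi(y')$. So each prolongation is an affine line bundle
over the previous one, and (A1), (A2) hold with $l=1$.

All $H_k$ are trivial, so every divisor on $X_1=C$ is invariant. Each point of $C$ defines a
polynomial relative invariant, and distinct points give non-isomorphic line bundles, because $C$
has genus one. Hence $\W$ is uncountable, and all three statements of Corollary \ref{C1} fail.
\end{example}

In particular $\W\otimes\mathbb Q$ has infinite dimension here, so \cite[Theorem 3]{KS} also needs a
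hypothesis such as (i). The step that breaks down is in the proof of \cite[Theorem 6]{KS}, where
each invariant hypersurface in the regular part is taken to be the zero set of one absolute
invariant. In the example the quotient is $C$, and every nonempty open subset of $C$ has
non-principal divisors.

\subsection{Coefficients in codimension two}

\begin{example}\label{Ex2}
Consider functions $u,v,p,q$ on $\C^3$ subject to
\[
du\wedge dp=0,\qquad dv\wedge dq=0,\qquad du\ne0,\qquad dv\ne0 .
\]
Let $G$ be generated by the local diffeomorphisms of $\C^3$ and the translations of $(u,v,p,q)$. The
solutions are $p=\phi(u)$, $q=\psi(v)$. So $X_k$ is the product of the space of $k$-jets of $(u,v)$,
with $du,dv\neq0$, and the space $\C^{2k}$ with coordinates $\phi^{(i)},\psi^{(i)}$, $1\le i\le k$.
The group $H_k$ acts only on the first factor. There it is transitive off the set
$\{du\wedge dv=0\}$, which has codimension two. Therefore $\W=0$ and
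$\RR=\C[\phi',\psi',\phi'',\psi'',\dots]$.

Suppose an operator $\xi+\beta$, with $\xi$ a total derivative and $\beta$ a function, preserves
$\RR$ and has coefficients regular everywhere. Applying it to $1$ shows that $\xi$ preserves $\RR$.
Then $\xi(u)=\xi(\phi')/\phi''$ and $\xi(v)=\xi(\psi')/\psi''$ depend only on the second factor. At
the points where $dv=c\,du$ we have $\xi(v)=c\,\xi(u)$, and $c$ can vary while the second factor is
fixed. So $\xi(u)=\xi(v)=0$, and $\xi$ annihilates $\RR$.

Since $\RR$ has infinite transcendence degree, such operators cannot generate it from finitely many
elements, even after localization. The exceptional set in Definition \ref{D2} is thus necessary.
\end{example}

\section{Outlook}\label{S6}

The proof gives no bound on the order $\ell$, because the module $\bigoplus_k\Sigma_k$ is known to
be finitely generated only through Hilbert's theorem. A bound in terms of the defining equations of
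$G$ and $\E$ would be needed to make the construction effective. The proof also says nothing about
orbits: the existence of geometric quotients and the separation of orbits, established in
\cite{KL2}, are neither used nor reproved here.

\end{document}
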